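\documentclass{amsproc}
\usepackage{amssymb}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\E{\mathcal E}
\def\cG{\mathcal G}
\def\bG{\mathbf G}
\def\ii{\mathfrak i}
\def\Hom{{\rm Hom}}
\def\Ann{{\rm Ann}}
\def\Lie{{\rm Lie}\,}
\def\wt{{\rm wt}\,}
\def\Res{{\rm Res}}
\def\spn{{\rm span}}
\def\vac{{\bf 1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Quasi-modules that come from twisted modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li identified the twisted modules for a vertex operator algebra with the
quasi-modules that have a prescribed cyclic symmetry and a prescribed singular
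locus. We show that neither needs to be prescribed. For an indecomposable
vertex operator algebra without nonzero commutative quotients, a faithful
quasi-module is a twisted module in another coordinate if and only if it
satisfies a commutator formula of Borcherds type. The quasi-modules satisfying
that formula then form a category isomorphic to a category of twisted modules.
\end{abstract}

\maketitle

\section{Introduction}

On a module $W$ for a vertex operator algebra $V$, the vertex operators
$Y_W(v,x)=\sum_m v_mx^{-m-1}$ are mutually local. Their commutators are given
by Borcherds' formula
$$[u_m,Y_W(v,x)]=\sum_{j\ge0}\binom mj x^{m-j}\,Y_W(u_{(j)}v,x),$$
where $u_{(j)}v\in V$ has weight $\wt u+\wt v-j-1$. The notion of module has
been relaxed in two ways. A twisted module (see \cite{flm}, \cite{li-twisted})
keeps locality and admits fractional powers of $x$. A quasi-module, introduced
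by Li \cite{li-ga}, keeps integral powers and only requires each commutator to
be annihilated by some nonzero $p(x_1,x_2)$.

Li \cite{li-tq} connected the two notions, using the change of coordinate of
Barron, Dong and Mason \cite{bdm}. Let $\sigma$ be an automorphism of order $N$
and let $\zeta=e^{2\pi i/N}$. He proved that the category of weak
$\sigma$-twisted modules is isomorphic to the category of quasi-modules for
which
\begin{equation}\label{eli}
p(x_1,x_2)=(x_1^N-x_2^N)^k,\qquad Y_W(\zeta^{-L(0)}\sigma v,x)=Y_W(v,\zeta x).
\end{equation}
Chen, Tan and Yu \cite{cty} added a third isomorphic category, that of
equivariant $\phi$-coordinated quasi-modules (cf.\ \cite{jklt}). Recently Iwane
\cite{iwane} identified logarithmic twisted modules with modules twisted by a
regular singular connection. In all these results the symmetry and the location
of the singularities are part of the hypotheses.

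The purpose of this paper is to remove both hypotheses in (\ref{eli}) and to
determine which quasi-modules come from twisted modules. On any quasi-module
there is a unique finite expansion
\begin{equation}\label{eintro}
[u_m,Y_W(v,x)]=\sum_{\xi}\sum_{j\ge0}\binom mj\xi(x)^{m-j}\,C_{\xi,j}(u,v),
\end{equation}
where the $\xi$ are Puiseux series and the $C_{\xi,j}(u,v)$ are fields on $W$.
We say that $W$ is \emph{closed} if each $C_{\xi,j}(u,v)$ is a combination, with
Puiseux series coefficients, of vertex operators $Y_W(w,x)$. It is \emph{of
Borcherds type} if weights $\wt w\le\wt u+\wt v-j-1$ suffice. These conditions
involve no group and put no restriction on $p$.

Suppose that $V$ is indecomposable and has no nonzero commutative quotient. This
covers every simple $V\ne\C$ and every indecomposable $V$ of nonzero central
charge. Our main result (Theorem \ref{tmain}) is that a faithful quasi-module is
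of Borcherds type if and only if
$$Y_W(v,x)=\bar Y_W(\Psi(x)v,f(x)),$$
where $\bar Y_W$ is a twisted module structure for a grading-preserving
automorphism $\sigma$ of finite order, $f$ is a power series, and $\Psi(x)$ is a
change-of-coordinate operator preserving the weight filtration. The same formula
gives an isomorphism from the category of weak $\sigma$-twisted modules onto the
category of all quasi-modules with the same commutator formula as $W$. Examples
show that closedness, the weight bound and the two conditions on $V$ are each
needed.

The proof has two halves. First, closedness alone forces the branches $\xi$ to
form a finite cyclic group, under which $W$ is equivariant in a way that may
depend on $x$ (Theorem \ref{tfirst}). Second, Li's theorem extends, for every
$V$, to all such equivariance conditions that respect the weight filtration
(Theorem \ref{tsecond}). We also treat arbitrary quasi-modules for arbitrary
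$V$. The Virasoro field alone determines where their singularities lie
(Proposition \ref{pvir}), and it decides whether they are restrictions of
twisted modules for some other vertex algebra (Theorem \ref{text}).

Several ideas are borrowed. Generating a vertex algebra from rescaled copies of
quasi local fields is the method of \cite{li-ga}. Lemma \ref{lideal} is
essentially due to D'Andrea \cite{da}. Automorphisms depending on $x$ were
studied by Li \cite{li-pseudo}. Galois descent over differential rings was
applied to conformal superalgebras in \cite{klp} and to vertex algebras in
\cite{mgp}. A generalization of twisted modules that involves no automorphism,
close to the objects of Theorem \ref{text}, is due to Tanabe \cite{tanabe}.

\section{Quasi-modules and commutator formulas}

In this section we put quasi-modules and twisted modules in one framework and
derive (\ref{eintro}).

Throughout, $V=\coprod_{n\in\Z}V_{(n)}$ is a nonzero vertex operator algebra with
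conformal vector $\omega$, in the sense of \cite{flm}. Thus the $V_{(n)}$ are
finite-dimensional and vanish for $n\ll0$. In any vertex algebra we write
$Y(a,z)=\sum a_{(n)}z^{-n-1}$ and $Ta=a_{(-2)}\vac$. For subspaces $A,B$ we put
$$[A,B]=\spn\{a_{(n)}b\mid a\in A,\ b\in B,\ n\ge0\}.$$

Let $K=\C((x))$ and $K_M=\C((x^{1/M}))$. Let $P=\bigcup_MK_M$ be the algebraically
closed field of Puiseux series, and $P_+$ the set of nonzero series of positive
order. A \emph{substitution} is an automorphism $\gamma:a(x)\mapsto a(\xi(x))$ of
$P$, given by $\xi\in P_+$ and a compatible choice of roots $\xi^{1/M}$. We write
$\xi=\xi_\gamma$. The substitutions form a group $\Sigma$. The stabilizer of $x$ is
$\Sigma_0={\rm Gal}(P/K)\cong\hat\Z$, which is topologically generated by
$\theta:x^r\mapsto e^{2\pi ir}x^r$. The series $\xi_\gamma$ determines the coset
$\gamma\Sigma_0$.

For a vector space $W$ set
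$$\E=\bigcup_M\Hom(W,W((x^{1/M}))).$$
This is a vector space over $P$ on which $\Sigma$ acts. A \emph{multiplier} for
$a,b\in\E$ is a nonzero $p\in\C[[x_1^{1/M},x_2^{1/M}]]$ such that
$p\,[a(x_1),b(x_2)]=0$. The pair is \emph{quasi local} if it has a multiplier,
and \emph{local} if a power of $x_1-x_2$ is one. Factoring the highest power of
$x_1^{1/M}-x_2^{1/M}$ out of $p$, we see that
\begin{equation}\label{eunit}
p(x+z_1,x+z_2)=(z_1-z_2)^k\cdot(\mbox{a unit of }P[[z_1,z_2]]).
\end{equation}
The series $X=p\,a(x_1)b(x_2)$ sends each vector of $W$ to a power series divided
by a monomial. So we may define, independently of $p$,
$$Y(a,z)b=X(x+z,x)/p(x+z,x)\in\E((z)).$$
For $f,g\in P$ and $\gamma\in\Sigma$ the definition gives
\begin{align}
Y(fa,z)gb&=f(x+z)g(x)\,Y(a,z)b,\label{escalar}\\
Y(\gamma a,y)\gamma b&=\big(\gamma Y(a,z)b\big)\big|_{z=\xi_\gamma(x+y)-\xi_\gamma(x)}.
\label{egamma}
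\end{align}
Here $z=\xi_\gamma'(x)y+\cdots$ with $\xi_\gamma'\neq0$. Hence for every $j\in\Z$,
\begin{equation}\label{espan}
\spn_P\{(\gamma a)_{(n)}\gamma b\mid n\ge j\}=\gamma\,\spn_P\{a_{(n)}b\mid n\ge j\}.
\end{equation}

The following is Li's construction \cite{li-ga}, with fractional powers allowed.

\begin{lem}\label{lgen}
Every set of mutually quasi local elements of $\E$ lies in a $P$-subspace of $\E$
that is a vertex algebra under $Y$, with vacuum $1_W$ and $T=d/dx$. Mutually
local elements generate a subalgebra of mutually local elements.
\end{lem}

\begin{proof}
Let $p,q,r$ be multipliers for $(a,b)$, $(a,c)$, $(b,c)$. The series
$$X=p(x_1,x_2)q(x_1,x_3)r(x_2,x_3)\,a(x_1)b(x_2)c(x_3)$$
does not depend on the order of the three operators. Putting $x_2=x_3+z$ gives
$$p(x_1,x_3+z)q(x_1,x_3)\,[a(x_1),(Y(b,z)c)(x_3)]=0.$$
By induction on the power of $z$, each pair $(a,b_{(n)}c)$ has a multiplier
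$p^kq$. This proves the last assertion. It also shows that a maximal quasi local
set is closed under all products. Such a set is a $P$-subspace containing $1_W$.

The series $Y(a,z_1)Y(b,z_2)c$ and $Y(b,z_2)Y(a,z_1)c$ are the two expansions of
$$\frac{X(x+z_1,x+z_2,x)}{p(x+z_1,x+z_2)\,q(x+z_1,x)\,r(x+z_2,x)}.$$
By (\ref{eunit}) they agree after multiplication by $(z_1-z_2)^k$, where $k$
depends only on $p$. The vacuum and translation axioms are immediate.
\end{proof}

Let $V_P=V\otimes P$, with the vertex algebra structure that extends that of $V$
by the rule (\ref{escalar}). Then $T=L(-1)+\partial$, where
$\partial=1\otimes d/dx$. The \emph{weight filtration}
$F_n=\coprod_{k\le n}V_{(k)}\otimes P$ satisfies
$(F_m)_{(j)}F_n\subset F_{m+n-j-1}$.

An ideal of $V_P$ is a $P$-subspace stable under $\partial=T-\omega_{(0)}$. A
reduced echelon basis of its intersection with $F_n$ therefore has constant
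entries. So the ideals of $V_P$ are the $J\otimes P$ with $J$ an ideal of $V$.

A \emph{representation} on $W$ is a $P$-linear map $\pi:V_P\to\E$ that has quasi
local image and preserves the vacuum and all products. We write
$\pi(v)=Y_W(v,x)$ for $v\in V$. We call $\pi$ \emph{local} if its image is local.
We call it \emph{faithful} if it is injective on $V$, and hence on $V_P$. A
morphism is a linear map intertwining the vertex operators. In these terms:
\begin{itemize}
\item a \emph{quasi-module} is a representation with
$\pi(V)\subset\Hom(W,W((x)))$;
\item a \emph{weak $\sigma$-twisted module}, for an automorphism $\sigma$ of finite
order of the vertex algebra $V$, is a local representation with
$\theta\pi=\pi(\sigma\otimes\theta)$.
\end{itemize}

\begin{rem}
These are the standard reformulations of the two Jacobi identities in
\cite{li-tq} (cf.\ \cite{li-ga}, \cite{li-twisted}). Either identity yields a
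multiplier $p$. After multiplication by $p$, its left side becomes
$x_1^{-1}\delta\big(\frac{x_2+x_0}{x_1}\big)X(x_1,x_2)$, and it then says that $\pi$
preserves products. As in \cite{jklt} we allow $p$ to be a power series, which
includes the polynomial case of \cite{li-tq}.
\end{rem}

\begin{de}
A \emph{transformation over $\gamma\in\Sigma$} is a $\gamma$-semilinear bijection
$\rho$ of $V_P$ that fixes $\vac$ and satisfies
$$Y(\rho a,y)\rho b=\big(\rho Y(a,z)b\big)\big|_{z=\xi_\gamma(x+y)-\xi_\gamma(x)}.$$
It is \emph{filtered} if $\rho F_n=F_n$ for all $n$.
\end{de}

The transformations form a group. Those over elements of $\Sigma_0$ are semilinear
automorphisms of $V_P$. By (\ref{egamma}), a transformation $\rho$ over $\gamma$
turns a representation $\pi$ into a representation
$$\pi^\rho=\gamma\pi\rho^{-1},$$
and it leaves morphisms unchanged. If $\Psi(x)$ denotes the $P$-linear map
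$(1\otimes\gamma)\rho^{-1}$, then $\pi^\rho(v)=Y_W(\Psi(x)v,\xi_\gamma(x))$.

We use Huang's change-of-variable formula (\cite{huang}, \cite[Lemma 6.5.6]{fb}),
applied to the coordinate $y\mapsto\xi(x+y)-\xi(x)$. It provides an operator
$$\Phi_\xi(x)=\xi'(x)^{L(0)}\exp\Big(\sum_{n\ge1}b_n(x)L(n)\Big),$$
with the $b_n$ rational in the derivatives of $\xi$, such that
$$\Phi_\xi(x)Y(u,y)=Y\big(\Phi_\xi(x+y)u,\ \xi(x+y)-\xi(x)\big)\Phi_\xi(x).$$
Equivalently, $\rho_\gamma=\Phi_{\xi_\gamma}^{-1}(1\otimes\gamma)$ is a filtered
transformation over $\gamma$. For $\xi=x^N$, $\Phi_\xi$ is the operator used in
\cite{bdm} and \cite{li-tq}.

\begin{de}
A \emph{symmetry of order $N$} is a transformation $\tau$ over some $\gamma$, such
that $\gamma$ restricts to an automorphism of $K$ of order $N$, $\tau$ preserves
$V\otimes K$, and $\tau^N=1$ on $V\otimes K$. A quasi-module is
\emph{$\tau$-equivariant} if $\pi\tau=\gamma\pi$ and every pair of vertex operators
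has a power of $\prod_{i=0}^{N-1}(x_1-\xi_{\gamma^i}(x_2))$ as a multiplier.
\end{de}

Condition (\ref{eli}) is the case $\xi_\gamma=\zeta x$,
$\tau=\zeta^{-L(0)}\sigma\otimes\gamma$.

\begin{lem}\label{lcomm}
Let $a=\sum a_mx^{-m-1}$ and $b$ be quasi local elements of $\Hom(W,W((x)))$.
There are unique $C_{\xi,j}\in\E$, for $\xi\in P_+$ and $j\ge0$, almost all zero,
such that
$$[a_m,b(x)]=\sum_{\xi,j}\binom mj\xi^{m-j}C_{\xi,j}\qquad(m\in\Z).$$
They have the following properties.
\begin{enumerate}
\item[(i)] Let $\xi=\xi_\gamma$ and $z=\xi(x+y)-\xi(x)$. Then $Y(\gamma a,y)b$ and
$\sum_jC_{\xi,j}z^{-j-1}$ have the same singular part. In particular, for $j\ge0$,
$$\spn_P\{C_{\xi,k}\mid k\ge j\}=\spn_P\{(\gamma a)_{(k)}b\mid k\ge j\}.$$
\item[(ii)] A nonzero $q\in\C[[x_1,x_2]]$ has a power that is a multiplier if and
only if $q(\xi(x),x)=0$ for every $\xi$ with some $C_{\xi,j}\ne0$.
\end{enumerate}
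\end{lem}

\begin{proof}
Multiplying a multiplier by its Galois conjugates, we get one in
$\C[[x_1,x_2]]$. Units and monomials can be cancelled from a multiplier. By
Weierstrass preparation we may thus assume that $p(x_1,x)$ is a product of factors
$x_1-\xi(x)$ with $\xi\in P_+$. Put $X=p\,a(x_1)b(x)$ and
$$C_{\xi,j}=\Res_z\,z^j\,X(\xi+z,x)/p(\xi+z,x).$$
Then (i) holds by the definition of $Y(\gamma a,y)b$.

The products $a(x_1)b(x)$ and $b(x)a(x_1)$ equal $X$ times the expansions of $1/p$
in $\C((x_1))((x))$ and in $\C((x))((x_1))$, respectively. Decompose $1/p$ into
partial fractions over $P$. The two expansions of $(x_1-\xi)^{-j-1}$ differ by
$\sum_{n\in\Z}\binom nj\xi^{n-j}x_1^{-n-1}$. Taking a residue against this series
extracts the $j$-th Taylor coefficient at $x_1=\xi$. Hence for
$q\in\C[[x_1,x]]$,
$$\Res_{x_1}x_1^mq(x_1,x)[a(x_1),b(x)]
=\sum_\xi\Res_z(\xi+z)^mq(\xi+z,x)\sum_jC_{\xi,j}z^{-j-1}.$$
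The case $q=1$ is the stated formula. The sequences
$m\mapsto\binom mj\xi^{m-j}$ are linearly independent over $P$, which gives
uniqueness. It also shows that $q$ is a multiplier exactly when
$q(\xi+z,x)\sum_jC_{\xi,j}z^{-j-1}$ is regular at $z=0$ for every $\xi$. This
gives (ii).
\end{proof}

Now let $(W,\pi)$ be a quasi-module and put $A=\pi(V_P)$. Substituting in $x_1$
and $x_2$ separately shows that the union of the $\gamma A$, $\gamma\in\Sigma$, is
quasi local. It generates a vertex algebra $U$, in which each $\gamma A$ is a
subalgebra by (\ref{espan}). Call $\gamma$ \emph{singular} if $[\gamma A,A]\ne0$. By
Lemma \ref{lcomm}(i), this means that $\xi_\gamma$ occurs in (\ref{eintro}) for
some $u,v$.

We write $\omega$ also for $\pi(\omega)$, and we use the familiar property of
vacuum-like vectors:
\begin{equation}\label{evac}
b\in U,\quad\omega_{(0)}b=0\quad\Longrightarrow\quad[A,b]=0.
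\end{equation}
Indeed, let $v\in\pi(V)$, and suppose $n\ge0$ is maximal with $v_{(n)}b\ne0$. Then
$0=[\omega_{(0)},v_{(n+1)}]b=-(n+1)v_{(n)}b$, a contradiction.

\begin{prop}\label{pvir}
Let $W$ be any quasi $V$-module, and let $p\in\C[[x_1,x_2]]$ be a multiplier for
$Y_W(\omega,x)$ with itself. Then $p(\xi_\gamma(x),x)=0$ for every singular
$\gamma$. Consequently the singular substitutions form finitely many cosets of
$\Sigma_0$, and every pair of vertex operators has a power of $p$ as a multiplier.
\end{prop}

\begin{proof}
Suppose $p(\xi_\gamma(x),x)\ne0$. Then $[\gamma\omega,\omega]=0$ by Lemma
\ref{lcomm}. Skew-symmetry and (\ref{evac}) give $[A,\gamma\omega]=0$. Applying
$\gamma^{-1}$, we get $[\gamma^{-1}A,\omega]=0$. Skew-symmetry and (\ref{evac}) now
give $[A,\gamma^{-1}A]=0$, that is, $[\gamma A,A]=0$. The remaining assertions follow
from Weierstrass preparation and Lemma \ref{lcomm}(ii).
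\end{proof}

In particular, a quasi-module whose Virasoro field is local with itself is a weak
module.

\begin{de}
A quasi-module is \emph{closed} if, for all $u,v\in V$, the coefficients in
(\ref{eintro}) have the form
$$C_{\xi,j}(u,v)=\pi(c_{\xi,j}(u,v)),\qquad c_{\xi,j}(u,v)\in V_P.$$
The family of all $c_{\xi,j}(u,v)$ is then called a \emph{commutator formula} for
$W$. It is unique if $W$ is faithful. The quasi-module is \emph{of Borcherds type}
if one can take $c_{\xi,j}(u,v)\in F_{\wt u+\wt v-j-1}$ for homogeneous $u,v$.
\end{de}

By the linear independence used in Lemma \ref{lcomm}, closedness just says that
the $K$-span of the vertex operators is stable under commutators with the modes
$u_m$.

\begin{lem}\label{lequiv}
Let $\tau$ be a symmetry. Then all $\tau$-equivariant quasi-modules are closed and
satisfy a common commutator formula. If $\tau$ is filtered, they are of Borcherds
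type.
\end{lem}

\begin{proof}
By Lemma \ref{lcomm}(ii), only the $\xi_{\gamma^i}$ occur. We have
$Y(\gamma^i\pi u,y)\pi v=\pi(Y(\tau^iu,y)v)$, so Lemma \ref{lcomm}(i) gives both
assertions.
\end{proof}

\section{Closed quasi-modules and equivariant quasi-modules}

Here we prove the converse of Lemma \ref{lequiv}. We begin with D'Andrea's
observation \cite{da}, in the form we need.

\begin{lem}\label{lideal}
Let $A,B$ be subalgebras of a vertex algebra. Then $[A,B]=[B,A]$, and this space is
stable under $T$ and under $a_{(n)}$ for all $a\in A\cup B$ and $n\in\Z$.
\end{lem}

\begin{proof}
The space is $T$-stable because $T$ is a derivation. Skew-symmetry then gives
$[A,B]=[B,A]$. By weak associativity \cite[Proposition 4.5.7]{ll},
$a_{(n)}a'_{(k)}b$ is a linear combination of vectors $(a_{(i)}a')_{(l)}b$ with
$l\ge k$. This gives stability under $A$, and by symmetry under $B$.
\end{proof}

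Thus $[V,V]$ is an ideal. Call $V$ \emph{perfect} if $[V,V]=V$, that is, if $V$ has
no nonzero commutative quotient. This holds whenever the central charge $c$ is
nonzero, since $\omega_{(3)}\omega=\frac c2\vac$. Call $V$ \emph{indecomposable} if
it is not the direct sum of two nonzero ideals.

\begin{prop}\label{pdich}
Let $V$ be indecomposable and perfect, and let $W$ be a faithful closed
quasi-module. Then $\gamma\in\Sigma$ is singular if and only if $\gamma A=A$.
\end{prop}

\begin{proof}
If $\gamma A=A$, then $[\gamma A,A]=A\ne0$. Conversely let $\gamma$ be singular, and
put $B=\gamma A$ and $I=[A,B]\ne0$. Closedness and Lemma \ref{lcomm}(i) give
$[\gamma A,A]\subset A$ and $[\gamma^{-1}A,A]\subset A$. Applying $\gamma$ to the second
inclusion, we find $I\subset A\cap B$. By Lemma \ref{lideal}, $I$ is an ideal of both
$A$ and $B$. By (\ref{espan}) and the description of the ideals of $V_P$, the algebra
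$B$ is indecomposable and perfect.

Consider the following subspace and ideal of $B$:
$$Z=\{e\in B\mid[e,I]=0\},\qquad\Ann=\{e\in B\mid Y(e,z)I=0\}.$$
For $b\in B$, $e\in Z$ and integers $m\le r$, we have on $I$
$$0=[b_{(m)},e_{(r-m)}]=\sum_{k\ge0}\binom mk(b_{(k)}e)_{(r-k)}.$$
For fixed $r$ the right side is a polynomial in $m$ with infinitely many zeros, so
each of its terms vanishes. Hence $[B,Z]\subset\Ann$.

We claim that $\bar B=B/(I+\Ann)$ is commutative. The operator
$\nabla=T-\omega_{(0)}$ on $U$ commutes with the $P$-linear operator $\omega_{(0)}$,
and it acts on $A\cong V_P$ as $\partial$. Since $\omega_{(0)}B\subset I$, it
preserves $B$ and $I$ and agrees with $T$ on $B/I$.

Let $b\in B$. Then $\omega_{(0)}b$ lies in some $\pi(F_n)$, which is $\nabla$-stable
and finite-dimensional over $P$. So $\omega_{(0)}b$ is annihilated by an operator
$Q(\nabla)=\nabla^d+\sum_{i<d}f_i\nabla^i$ with $f_i\in P$. Then
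$\omega_{(0)}Q(\nabla)b=0$, and (\ref{evac}) gives $Q(\nabla)b\in Z$. Therefore
$Q(T)b$ is central in $\bar B$. Suppose that $b_{(n)}b'\ne0$ in $\bar B$ for some
$b'$, with $n\ge0$ maximal. Then (\ref{escalar}) gives
$$(Q(T)b)_{(n+d)}b'=(-1)^d\frac{(n+d)!}{n!}\,b_{(n)}b'\ne0,$$
a contradiction. The claim is proved.

As $B$ is perfect, $B=I+\Ann$. An element of $I\cap\Ann$ is annihilated by the vertex
operators of both summands, hence by that of $\vac$, so it is zero. Since $B$ is
indecomposable, $I=B$. Thus $\gamma A\subset A$. The inverse $\gamma^{-1}$ is singular
too, so $\gamma A=A$.
\end{proof}

We can now prove the first half of the main result.

\begin{thm}\label{tfirst}
Let $V$ be indecomposable and perfect, and let $W$ be a faithful closed
quasi-module. Then there is a symmetry $\tau$ such that the quasi-modules satisfying
the commutator formula of $W$ are exactly the $\tau$-equivariant ones. If $W$ is of
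Borcherds type, then $\tau$ is filtered.
\end{thm}

\begin{proof}
By Propositions \ref{pdich} and \ref{pvir}, the singular substitutions form a group
$S$ containing $\Sigma_0$ with finite index. The intersection $S_1$ of the
$S$-conjugates of $\Sigma_0$ has finite index in $\Sigma_0\cong\hat\Z$. So
$S_1={\rm Gal}(P/K_M)$ for some $M$, and the finite group $S/S_1$ acts faithfully on
$K_M$ by substitutions $t\mapsto\lambda t+\cdots$, where $t=x^{1/M}$. A substitution
of finite order with $\lambda=1$ is the identity, so $S/S_1$ is cyclic. Hence
$\Sigma_0$ is normal in $S$, and $S/\Sigma_0$ is a cyclic group acting faithfully on
$K$. Let $N$ be its order and let $\gamma\in S$ represent a generator.

By (\ref{egamma}), each $s\in S$ acts on $A\cong V_P$ by a transformation $\tau_s$
over $s$. For $s\in\Sigma_0$ we have $\tau_s=1\otimes s$. So $\tau=\tau_\gamma$
preserves the space $V\otimes K$ of $\Sigma_0$-invariants, and $\tau^N=1$ there. Thus
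$\tau$ is a symmetry, and $W$ is $\tau$-equivariant by Lemma \ref{lcomm}(ii). By
Lemma \ref{lequiv}, every $\tau$-equivariant quasi-module satisfies the commutator
formula of $W$.

Conversely, let $(W',\pi')$ satisfy that formula. It has the required multipliers by
Lemma \ref{lcomm}(ii). Write $\simeq$ for equality of singular parts. Lemma
\ref{lcomm}(i), (\ref{escalar}) and skew-symmetry give, for $s\in S$ and
$a,b\in V_P$,
$$Y(s\pi'a,y)\pi'b\simeq\pi'Y(\tau_sa,y)b,\qquad
Y(\pi'a,y)s\pi'b\simeq\pi'Y(a,y)\tau_sb.$$
With $z=\xi_\gamma(x+y)-\xi_\gamma(x)$ we obtain
\begin{align*}
\pi'\tau Y(a,z)b&=\pi'Y(\tau a,y)\tau b\simeq Y(\pi'\tau a,y)\gamma\pi'b\\
&=\gamma Y(\gamma^{-1}\pi'\tau a,z)\pi'b\simeq\gamma\pi'Y(a,z)b.
\end{align*}
Hence $\pi'\tau=\gamma\pi'$ on $[V_P,V_P]=V_P$.

Finally, let $W$ be of Borcherds type. Take $u\in V_{(n)}$ and put $a=\tau u$. By
Lemma \ref{lcomm}(i), $a_{(j)}\omega\in F_{n+1-j}$ for $j\ge0$. Skew-symmetry gives
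$$L(0)a\in F_n,\qquad L(-1)a\in F_{n+1}.$$
If $n\ge0$, it follows that $a\in F_n$. In particular $\tau\omega\in F_2$. If $n<0$,
it follows that $a=a'+e$, where $a'\in F_n$ and $e$ has weight $0$ with $L(-1)e=0$.
By (\ref{evac}), $e$ is central. By the analogue of (\ref{espan}) for $\tau$, the
vector $na=\tau(\omega_{(1)}u)$ is a $P$-combination of the vectors
$(\tau\omega)_{(k)}a=(\tau\omega)_{(k)}a'\in F_n$ with $k\ge1$. So again $a\in F_n$.
Thus $\tau F_n\subset F_n$ for all $n$, and equality holds by dimension.
\end{proof}

\section{Twisted modules and quasi-modules}

We now pass from equivariant quasi-modules to twisted modules. Unless otherwise
stated, $V$ is an arbitrary vertex operator algebra.

\begin{prop}\label{puniform}
Let $\tau$ be a symmetry of order $N$. There are $\delta\in\Sigma$, with
$f=\xi_\delta\in x\C[[x]]$ of order $N$, and a $\theta$-semilinear automorphism
$\kappa$ of $V_P$, with $\kappa^N=1\otimes\theta^N$, such that
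$\pi\mapsto\pi^{\rho_\delta}$ is an isomorphism from the category of local
representations satisfying $\theta\pi=\pi\kappa$ onto the category of
$\tau$-equivariant quasi-modules. If $\tau$ is filtered, so is $\kappa$.
\end{prop}

\begin{proof}
We may replace $\tau$ by $\tau^i(1\otimes s)$, with $i$ prime to $N$ and
$s\in\Sigma_0$, without changing the equivariant quasi-modules. So assume
$\xi_\gamma=\zeta x+\cdots$, where $\zeta=e^{2\pi i/N}$. The series
$t=\frac1N\sum_{i=0}^{N-1}\zeta^{-i}\xi_{\gamma^i}=x+\cdots$ satisfies
$\gamma t=\zeta t$. Choose $\delta$ with $\delta x^{1/N}=t$, so that $f=t^N$. Then
$\delta\theta\delta^{-1}$ agrees with $\gamma$ on $K=\C((t))$, and after adjusting
$s$ we have $\gamma=\delta\theta\delta^{-1}$.

Put $\kappa=\rho_\delta^{-1}\tau\rho_\delta$. The operator $\Phi_f$ has coefficients
in $K$, so it commutes with $\tau^N=1\otimes\gamma^N$. Hence
$\kappa^N=1\otimes\theta^N$.

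For $\tilde\pi=\pi^{\rho_\delta}$, the relation $\theta\pi=\pi\kappa$ is equivalent to
$\gamma\tilde\pi=\tilde\pi\tau$. It implies that $\tilde\pi(V)$ lies in the fixed space
of $\gamma^N=\delta\theta^N\delta^{-1}$, which is $\Hom(W,W((x)))$. Lastly, $\delta$
turns $x_1-x_2$ into $f(x_1)-f(x_2)=\prod_i(t(x_1)-\zeta^it(x_2))$, and this is a unit
times $\prod_i(x_1-\xi_{\gamma^i}(x_2))$.
\end{proof}

Thus equivariant quasi-modules are always $\kappa$-twisted modules for the vertex
algebra $V\otimes K_N$. To reach $V$ itself, we must make $\kappa$ independent of
$x$.

Let $\bG\subset\prod_nGL(V_{(n)})$ be the affine group scheme of grading-preserving
automorphisms of the vertex algebra $V$. Its Lie algebra contains the
finite-dimensional $\bG$-stable subalgebra $\ii=\{h_{(0)}\mid h\in V_{(1)}\}$. Let
$\cG$ be the group of filtered $K_N$-linear automorphisms of the vertex algebra
$V\otimes K_N$. The weight-preserving component of $k\in\cG$ is an element of
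$\bG(K_N)$, which we call the \emph{symbol} of $k$. The lifts in the next lemma
generalize the operators $\Delta(h,x)$ of \cite{li-twisted}.

\begin{lem}\label{lsymbol}
An element $g\in\bG(K_N)$ is the symbol of an element of $\cG$ if and only if
$g^{-1}g'\in\ii\otimes K_N$, where $g'=dg/dx$.
\end{lem}

\begin{proof}
For $a\in V\otimes K_N$, let $a[i]$ denote the $i$-th mode of $V$ extended
$K_N$-bilinearly. Then $a_{(0)}=\sum_{i\ge0}(\partial^ia)[i]/i!$. Let $k\in\cG$ have
symbol $g$. Conjugating $\partial=T-\omega_{(0)}$ by $k$ gives
$k'k^{-1}=(k\omega-\omega)_{(0)}$. The component of degree zero reads
$$g'g^{-1}=h[0]+(g'\omega)[1],$$
where $h$ is the weight one component of $k\omega$. The last term is the derivative of
$(g\omega)[1]=gL(0)g^{-1}=L(0)$, so it vanishes. Hence $g^{-1}g'=(g^{-1}h)[0]$.

Conversely, suppose $g^{-1}g'\in\ii\otimes K_N$. For $r\ge0$, let $\mathfrak n_r$ be
the $K_N$-span of the operators $v_{(j)}$ of degree $-r$, with $v\in V$, $\wt v\le1$
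and $j\ge0$. The commutator formula and $[L(-1),v_{(j)}]=-jv_{(j-1)}$ give
$$[\mathfrak n_r,\mathfrak n_s]\subset\mathfrak n_{r+s},\qquad
[\partial,\mathfrak n_r]\subset\mathfrak n_r,\qquad
[L(-1),\mathfrak n_{r+1}]=\mathfrak n_r.$$
So an operator $T+\sum_{i\ge r}n_i$ with $n_i\in\mathfrak n_i$ is conjugated by a
suitable $e^b$, $b\in\mathfrak n_{r+1}$, to one of the same form with $r+1$ in place
of $r$. Start from $g^{-1}Tg=T+g^{-1}g'\in T+\mathfrak n_0$. Since the weights are
bounded below, we obtain a convergent product $k=ge^{-b_1}e^{-b_2}\cdots$, with
$b_r\in\mathfrak n_r$, that commutes with $T$. It is filtered, fixes $\vac$ and has
symbol $g$.

Consider the $K_N[[z]]$-span of the $Y(u,z)$ with $u\in V$ and $\wt u\le n$. It is
stable under conjugation by $g$. By
$[v_{(j)},Y(u,z)]=\sum_i\binom ji z^{j-i}Y(v_{(i)}u,z)$, it is also stable under
bracketing with $\mathfrak n_r$. This bracket raises the exponent of $z$ minus the
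weight by $r$, so conjugation by the infinite product converges $z$-adically in this
span. Hence for $a\in V\otimes K_N$, the field $kY(a,z)k^{-1}$ is local with all vertex
operators of $V\otimes K_N$. It sends $\vac$ to $e^{zT}ka$. By the uniqueness theorem
\cite[Theorem 4.4]{kac} it equals $Y(ka,z)$. So $k\in\cG$.
\end{proof}

\begin{lem}\label{lH}
There is a largest connected closed subgroup $H$ of $\bG$ that is of finite type and
has $\Lie H\subset\ii$. It is normal, and $\mathfrak a=\ii/\Lie H$ is abelian. The
image of any symbol in $(\bG/H)(K_N)$ has the form $\bar\sigma e^\alpha$, with
$\bar\sigma\in(\bG/H)(\C)$ and $\alpha\in\mathfrak a\otimes t\C[[t]]$, where
$t=x^{1/N}$.
\end{lem}

\begin{proof}
Let $H_1,H_2$ be two such subgroups. Let $H^{(n)}$ be the group generated by their
images in $GL(\coprod_{k\le n}V_{(k)})$. It is closed and connected, and its Lie algebra
lies in the image of $\ii$ \cite[2.2, 7.6]{borel}. So its dimension is constant for
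$n\ge n_0$, say. Some finite product $\Omega=H_1\times H_2\times H_1\times\cdots$ maps
onto $H^{(n_0)}$, and by dimension it dominates every $H^{(n)}$. For $n\ge n_0$ the
function fields $\C(H^{(n)})$ form a chain of algebraic extensions inside the finitely
generated field $\C(\Omega)$, so they stabilize. Thus $H_1$ and $H_2$ generate a
subgroup of the same kind. A subgroup $H$ of maximal dimension is therefore the
largest one, and so it is normal.

By the Levi decomposition, $[\ii,\ii]$ is spanned by elements that act nilpotently in
all finite-dimensional representations. Each is tangent to a homomorphism
$\mathbb G_a\to\bG$. Hence $[\ii,\ii]\subset\Lie H$.

Suppose that $a\in\mathfrak a$ acts nilpotently in all finite-dimensional
representations of $\bG/H$, or acts in all of them diagonalizably with integer
eigenvalues. Then $a$ is tangent to a homomorphism from $\mathbb G_a$ or $\mathbb G_m$
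to $\bG/H$. The preimage in $\bG$ of its image is connected and of finite type, with
Lie algebra in $\ii$. So $a=0$ by the maximality of $H$.

Let $\bar g$ be the image of a symbol. By Lemma \ref{lsymbol},
$\bar g^{-1}d\bar g/dt=\sum_ka_kt^k$ with $a_k\in\mathfrak a$. Put
$\alpha=\sum_{k\ge0}a_kt^{k+1}/(k+1)$ and $y=\bar ge^{-\alpha}$. Then
$dy/dt=y\sum_{k<0}a_kt^k$. In a finite-dimensional representation, apply this to a
common eigenvector of the $a_k$. The logarithmic derivative of a Laurent series has at
most a simple pole, so $a_k$ is nilpotent for $k\le-2$. Hence these $a_k$ vanish.

Writing $y=\sum y_nt^n$, we now have $y_na_{-1}=ny_n$. Since $y$ is invertible, the
rows of the $y_n$ span the space of row vectors. So $a_{-1}$ is diagonalizable with
integer eigenvalues. Hence $a_{-1}=0$ and $y$ is constant.
\end{proof}

\begin{prop}\label{pdescent}
Let $\kappa$ be a filtered $\theta$-semilinear automorphism of $V_P$ with
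$\kappa^N=1\otimes\theta^N$. Then $\kappa=\psi(\sigma\otimes\theta)\psi^{-1}$ for some
$\sigma\in\bG(\C)$ of finite order and some filtered $P$-linear automorphism $\psi$ of
$V_P$.
\end{prop}

\begin{proof}
The map $\kappa$ preserves the fixed space $V\otimes K_N$ of $\kappa^N$. We work on this
space, where $\kappa\in\cG\theta$ and $\kappa^N=\theta^N=1$. We may replace $N$ by a
multiple, and $\kappa$ by a $\cG$-conjugate. We shall twice use the following
averaging fact. If $E$ is a vector space over $\Q$, and $s$ and $es$ both have order
dividing $N$ in $E\rtimes\langle s\rangle$, then they are conjugate under $E$.

By Lemma \ref{lH}, the image of $\kappa$ in $(\bG/H)(K_N)\rtimes\langle\theta\rangle$ is
$\bar\sigma e^\alpha\theta$, and $\bar\sigma^N=1$. By averaging, it is conjugate to
$\bar\sigma\theta$ under some $e^\beta$ with $\beta\in\mathfrak a\otimes t\C[[t]]$. Lift
$\beta$ to $\ii\otimes t\C[[t]]$. The exponential of the lift is a symbol by Lemma
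\ref{lsymbol}. So we may assume $\alpha=0$.

The preimage of $\langle\bar\sigma\rangle$ in $\bG$ is a linear algebraic group with
identity component $H$. Its component over $\bar\sigma$ contains a semisimple element.
The closed subgroup generated by that element is the product of a torus and a finite
group, so the component also contains an element $\sigma$ of finite order. Enlarge $N$
so that $\sigma^N=1$.

The symbol of $\kappa\theta^{-1}$ is now $b\sigma$, with $b\in H(K_N)$ and
$(b\sigma\theta)^N=1$. Thus $b$ defines a $1$-cocycle of ${\rm Gal}(K_N/K)$ in the
$K$-form of $H$ twisted by $\sigma$. By Steinberg's theorem, $H^1(K,H')$ is trivial for
every connected linear algebraic group $H'$ over $K=\C((x))$
\cite[II.3.3, III.2.3]{serre}. Since inflation is injective on $H^1$, we get
$b\sigma\theta=d\sigma\theta d^{-1}$ for some $d\in H(K_N)$. By Lemma \ref{lsymbol}, $d$
is a symbol. So we may assume $b=1$.

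For $r\ge1$ let $\cG_r=\{k\in\cG\mid(k-1)F_n\subset F_{n-r}\mbox{ for all }n\}$. We
have reached $\kappa\in\cG_1\sigma\theta$. Every $k\in\cG_r$ is locally unipotent, and
$k^q=\exp(q\log k)$ lies in $\cG_r$ for all $q\in\Q$, because the defining identities are
polynomial in $q$. Also $\cG_r/\cG_{r+1}$ embeds in the additive group of maps of degree
$-r$. So it is a vector space over $\Q$. By averaging, if $\kappa\in\cG_r\sigma\theta$
then a $\cG_r$-conjugate of $\kappa$ lies in $\cG_{r+1}\sigma\theta$. The product of the
conjugating elements stabilizes on each $F_n$, since the weights are bounded below. It
conjugates $\kappa$ to $\sigma\theta$. Extending scalars to $P$ completes the proof.
\end{proof}

This gives the second half of the main result.

\begin{thm}\label{tsecond}
Let $V$ be any vertex operator algebra and $\tau$ any filtered symmetry. There are a
grading-preserving automorphism $\sigma$ of finite order of the vertex algebra $V$, and
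a filtered transformation $\rho$ over some $\delta$ with $\xi_\delta\in x\C[[x]]$, such
that $\pi\mapsto\pi^\rho$ is an isomorphism from the category of weak $\sigma$-twisted
$V$-modules onto the category of $\tau$-equivariant quasi-modules.
\end{thm}

\begin{proof}
Combine Propositions \ref{puniform} and \ref{pdescent}, and take $\rho=\rho_\delta\psi$.
\end{proof}

For the symmetry in (\ref{eli}) we have $f=x^N$ and
$\Phi_f(x)\zeta^{-L(0)}=\Phi_f(\zeta x)$. So $\kappa=\sigma\otimes\theta$, and taking
$\psi=1$ recovers the theorem of \cite{li-tq}. In general $\sigma$ is not asserted to
fix $\omega$.

\begin{thm}\label{tmain}
Let $V$ be an indecomposable perfect vertex operator algebra, and let $(W,\pi)$ be a
faithful quasi-module. The following are equivalent.
\begin{enumerate}
\item[(a)] $W$ is of Borcherds type.
\item[(b)] $\pi=\bar\pi^\rho$, where $\bar\pi$ is a weak $\sigma$-twisted $V$-module
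structure on $W$ for a grading-preserving automorphism $\sigma$ of finite order, and
$\rho$ is a filtered transformation over some $\delta$ with
$f=\xi_\delta\in x\C[[x]]$.
\end{enumerate}
In this case $\sigma$ and $\rho$ can be chosen so that $\rho$ induces an isomorphism
from the category of weak $\sigma$-twisted $V$-modules onto the category of all
quasi-modules satisfying the commutator formula of $W$.
\end{thm}

\begin{proof}
Theorems \ref{tfirst} and \ref{tsecond} show that (a) implies (b) and the last
assertion. Assume (b). Powers of $f(x_1)-f(x_2)$ are multipliers, so every singular
$\gamma$ fixes $f$ and lies in $\delta\Sigma_0\delta^{-1}$. Each element of $\Sigma_0$
acts on $\bar\pi(V)$ as a power of $\theta$, so it preserves $\bar\pi(F_n)$. Hence
\begin{equation}\label{estable}
\gamma\pi(F_n)=\pi(F_n)\quad\mbox{for all $n$ and all singular }\gamma.
\end{equation}
Now (a) follows from Lemma \ref{lcomm}(i).
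\end{proof}

\begin{rem}
Let $V$ be any vertex operator algebra of nonzero central charge, and $W$ any
quasi-module of Borcherds type. The image of $V$ is a finite direct sum of
indecomposable ideals, because $\dim V_{(0)}<\infty$. The components of $\vac$ act on $W$
as constant idempotents commuting with all vertex operators. So $W$ is a finite direct
sum of quasi-modules, each of which comes from a twisted module for a quotient of $V$
as in Theorem \ref{tmain}.
\end{rem}

When there are no vectors of weight one, the standard change-of-coordinate operator
suffices.

\begin{coro}\label{cnocurrent}
Assume that $c\ne0$, $V_{(0)}=\C\vac$, and $V_{(n)}=0$ for $n<0$ and for $n=1$. Then every
faithful quasi-module of Borcherds type has the form
$$Y_W(v,x)=\bar Y_W(\Phi_f(x)v,f(x)),$$
where $0\ne f\in x\C[[x]]$ and $\bar Y_W$ is a weak $\sigma$-twisted module structure for
an automorphism $\sigma$ of finite order fixing $\omega$.
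\end{coro}

\begin{proof}
By Theorem \ref{tfirst} and Proposition \ref{puniform}, it suffices to show that
$\cG=\bG(\C)$ and that this group fixes $\omega$. Symbols are constant because $\ii=0$.
If $k\in\cG_1$, then $k\omega=\omega+a\vac$, and $\omega_{(1)}\omega=2\omega$ forces
$a=0$. So $k$ commutes with $L(0)$, and $k=1$. For $\sigma\in\bG(\C)$, the vector
$e=\sigma\omega-\omega$ has $e_{(1)}=0$. Skew-symmetry gives
$2e=e_{(1)}\omega-Te_{(2)}\omega+\frac12T^2e_{(3)}\omega=0$.
\end{proof}

Without closedness one has to leave $V$, and the Virasoro field gives the exact
criterion.

\begin{thm}\label{text}
Let $W$ be any quasi-module for any vertex operator algebra $V$, and let
$0\ne f\in x\C[[x]]$. The following are equivalent.
\begin{enumerate}
\item[(a)] $(f(x_1)-f(x_2))^k\,[Y_W(\omega,x_1),Y_W(\omega,x_2)]=0$ for some $k$.
\item[(b)] There are a vertex algebra $\tilde V$ with an automorphism $\sigma$ of finite
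order, a homomorphism $\iota:V\to\tilde V$, and a weak $\sigma$-twisted $\tilde V$-module
structure $\bar Y_W$ on $W$, such that $Y_W(v,x)=\bar Y_W(\iota\Phi_f(x)v,f(x))$.
\end{enumerate}
\end{thm}

\begin{proof}
Locality of $\bar Y_W$ shows that (b) implies (a). Assume (a). Let $N$ be the order of
$f$, choose $\delta$ with $\xi_\delta=f$, and put $\bar\pi=\delta^{-1}\pi\rho_\delta$. This
representation is local by Proposition \ref{pvir}, and
$\bar\pi(V)\subset\Hom(W,W((x^{1/N})))$. Applying powers of $\theta$ in each variable
separately, we see that the fields $\theta^i\bar\pi(v)$ are mutually local. By Lemma
\ref{lgen} they generate, over $\C$, a vertex algebra $\tilde V$ of mutually local fields.
By (\ref{egamma}), $\theta$ restricts to an automorphism $\sigma$ of $\tilde V$ with
$\sigma^N=1$. The inclusion $\tilde V\subset\E$ is the required twisted module, with
$\iota=\bar\pi|_V$.
\end{proof}

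The next corollary applies to the moonshine module, by \cite{dlm}.

\begin{coro}
Let $V$ be simple with $c\ne0$, and assume that every weak $V$-module is a direct sum of
copies of $V$. Let $W$ be an irreducible quasi-module that is of Borcherds type as a
quasi-module for the subalgebra generated by $\omega$. Then $W$ has the form given in
Corollary \ref{cnocurrent}.
\end{coro}

\begin{proof}
Corollary \ref{cnocurrent}, applied to that subalgebra, gives an $f$ for which Theorem
\ref{text}(a) holds and $\theta$ fixes $\bar\pi(\omega)$. The derivations
$\bar\pi(\omega)_{(0)}$ and $d/dx$ of $\tilde V$ then agree on generators, so they are
equal. As a weak $V$-module, $\tilde V$ is a sum of copies of $V$, so it is generated by
constant operators. These are local with the vertex operators and hence commute with
them. Since $W$ is irreducible of countable dimension, they are scalars. Thus
$\tilde V=\bar\pi(V)\cong V$.
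\end{proof}

We finish with examples showing that the conditions in Theorem \ref{tmain} cannot be
dropped.

\begin{example}
Not every quasi-module comes from a twisted module. Let $V'$ be simple with $c\ne0$,
and let $(W,\pi')$ be a nonzero $V'$-module. Let $\xi_\gamma=qx$, where
$q\in\C^\times$ is not a root of unity. Since $\gamma$ is not singular for $\pi'$, the rule
$$a\otimes b\mapsto\pi'(a)_{(-1)}\gamma\pi'(q^{L(0)}b)$$
makes $W$ a quasi-module for $V'\otimes V'$. Its Virasoro field is
$\pi'(\omega)+q^2\gamma\pi'(\omega)$, so $\gamma$ is singular for it. No nonzero
$f\in x\C[[x]]$ satisfies $f(qx)=f(x)$. Hence even Theorem \ref{text}(b) fails, for
every $f$.
\end{example}

\begin{example}\label{xlattice}
The weight bound is needed, even if $\rho$ is allowed not to be filtered. Let $V$ be the
lattice vertex algebra of $\Z\alpha$, where $\langle\alpha,\alpha\rangle=6$. Shift its
conformal vector by $\frac16T\alpha$, so that $\wt e^{n\alpha}=3n^2-n$. Then
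$V_{(1)}=\C\alpha$, and $e^{\alpha}$ and $e^{-\alpha}$ have different weights. So every
grading-preserving automorphism $\sigma$ fixes $\alpha$ and equals some
$\exp(\lambda\alpha_{(0)})$. If $\sigma$ has finite order, its twisted modules form a
category isomorphic to that of weak $V$-modules \cite{li-twisted}, which has six simple
objects. An involution $\nu$ lifting $-1$ has only two irreducible twisted modules
\cite{bk}.

Apply $\rho_\delta$, with $\xi_\delta=x^2$, to an irreducible $\nu$-twisted module. The
result is a faithful quasi-module $W$. It is equivariant for the symmetry
$\tau=\rho_\delta(\nu\otimes\theta)\rho_\delta^{-1}$, and hence closed. Suppose that $W$
also came from a $\sigma$-twisted module through a transformation $\rho$, as in Theorem
\ref{tmain}(b) but not necessarily filtered. By faithfulness, $\tau$ and
$\rho(\sigma\otimes\theta)\rho^{-1}$ would both be induced by generators of $S/\Sigma_0$.
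They would define the same equivariant quasi-modules. The categories of $\nu$-twisted and
$\sigma$-twisted modules would then be isomorphic, which they are not.
\end{example}

\begin{example}
Both conditions on $V$ are needed. Let $V'$ be the universal Virasoro vertex operator
algebra of central charge $c$. Let $V'\oplus V'$ act on itself by $Y(v,x)$ on the first
summand and by $Y(\Phi_{x^2}(x)v,x^2)$ on the second. This is a faithful quasi-module of
Borcherds type, and a substitution $\gamma$ with $\xi_\gamma=-x$ is singular. On the first
summand we have $[\gamma\omega,A]=0$ but $[\gamma\omega,\gamma\omega]\ne0$, so
$\gamma\omega\notin A$. Thus (\ref{estable}), which follows from Theorem \ref{tmain}(b)
for any $V$, fails.

For $c\ne0$ this algebra is perfect but decomposable. For $c=0$, let $J$ be the ideal of
$V'$ spanned by the vectors of positive weight. The same argument applies to the
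subalgebra $\C\vac+(J\oplus J)$, which is indecomposable but not perfect.
\end{example}

\begin{rem}
One variant is not settled here. By Theorem \ref{tfirst} and Proposition
\ref{puniform}, every faithful closed quasi-module for an indecomposable perfect $V$
comes from a twisted module for some $V\otimes K_N$. We do not know whether it always
comes from a twisted module for $V$ itself when, as for $\nu$ in Example \ref{xlattice},
neither the automorphism nor the transformation is required to respect weights.
\end{rem}

\end{document}
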